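\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cost}{\mathfrak{c}}
\DeclareRobustCommand{\fre}{Fr\'{e}chet }

\title{A short proof of the strong consistency of generalized Fr\'{e}chet means with random minimizing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized \fre mean minimizes an expected cost, and its empirical version minimizes an average cost over a domain that may depend on the data. Park and Jung proved its strong consistency by way of the continuous convergence of the empirical risk. This paper gives a two-paragraph proof of their theorem, at full strength, that needs no convergence of the empirical risk or of its minimum. The proof adapts Wald's classical argument: each non-optimal point is discarded, together with a ball around it, by the law of large numbers for a single real random variable. The same proof covers stationary ergodic data and a class of discontinuous costs, as we illustrate with modal caps on the hypersphere.
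\end{abstract}

\section{Introduction}\label{sec:intro}

Means, medians, cluster centers and principal subspaces can all be described as minimizers of a risk $F(m)=E\{\cost(X,m)\}$ over a set $M_0$ of candidate parameters. The set $M_0$ is often unknown. In principal geodesic analysis \citep{fletcher2004} it consists of the submanifolds containing the one found at the previous step, and for medoids it is determined by the support of the distribution. The empirical risk $F_n$ is then minimized over a random estimate $M_n$ of $M_0$.

\citet{park2023} call these minimizers generalized \fre means. Their main theorem states that the empirical minimizers are strongly consistent when $M_n$ converges to $M_0$ in the sense of Kuratowski. Its proof has two stages. The first shows that, outside a single null set, $F_n(m_n)\to F(m)$ for every convergent sequence $m_n\to m$, and this is identified there as the main difficulty. The second passes from the risks to their minima, and then to their minimizers.

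The purpose of this paper is to show that both stages can be bypassed. To discard a point $a$, it suffices to find a better point $b$ and to check that a whole ball around $b$ eventually has smaller empirical risk than a whole ball around $a$. This follows from the strong law of large numbers for one random variable. It does not matter which point near $b$ the random domain contains, as long as it contains one.

The method is that of \citet{wald1949}, who compared a ball with a single fixed point. Our contribution is the observation that enlarging this point to a ball is all that a random domain requires. Besides the scalar strong law, the proof uses only monotone convergence, a countable subcover and a convergent subsequence. It is the simplest proof of the theorem known to us; Appendix~\ref{app:comparison} compares it with the alternatives.

\section{Generalized \fre means}\label{sec:GFM}

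\subsection{Definition}

We use the setting and notation of \citet{park2023}. Let $X,X_1,X_2,\ldots$ be independent random elements of a data space $T$ with common distribution $P$, and let $(M,d)$ be a metric space of parameters, with open balls $B(m,r)$. A cost function is a map $\cost:T\times M\to\mathbb R$ such that $\cost(\cdot,m)$ is $P$-integrable for each $m$. Put
\[
F(m)=E\{\cost(X,m)\},\qquad F_n(m)=\frac1n\sum_{i=1}^n\cost(X_i,m).
\]
The domains $M_0$ and $M_n$ are nonempty closed subsets of $M$. The former is non-random, while the latter may depend on the outcome in any way. The tolerances $\epsilon_n\ge0$ are random variables tending to $0$ almost surely.

\begin{definition}
The \emph{population} and \emph{empirical generalized \fre mean sets} are
\[
E_0=\Big\{m\in M_0: F(m)=\inf_{M_0}F\Big\},\qquad
\hat E_n=\Big\{m\in M_n: F_n(m)\le \inf_{M_n}F_n+\epsilon_n\Big\}.
\]
\end{definition}

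Either set may be empty. We set $d(m,\emptyset)=\infty$, and take a supremum of distances over the empty set to be $0$.

\subsection{Relations to previous consistency proofs}\label{sec:relations}

Strong laws for \fre means over a fixed domain go back to \citet{ziezold1977} and \citet{bp2003}, and were extended to general costs by \citet{huckemann2011} and \citet{schotz2022}. Random domains were treated by \citet{evans2024} for the cost $d^p$, and by \citet{park2023} for general costs. Varying feasible sets also appear in stochastic programming \citep[Section~5.1]{shapiro2009} and in argmax theorems \citep{cox2022}, where uniform convergence of the criterion on compact sets is the starting point.

A separate line of work avoids uniform convergence by following \citet{wald1949}; see \citet[Theorem~5.14]{vaart1998} and \citet{bucher2025}. The argument closest to ours is that of \citet{chafai2007}. They compare each parameter $\theta$ with a competitor $a^*(\theta)$, where $a^*$ is a fixed continuous map, and apply the strong law to a local infimum of the difference of costs. Their domain is fixed and compact, so the competitor is always feasible. In the present setting no prescribed point need ever belong to $M_n$. Table~\ref{tab:proofs} summarizes these approaches.

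\begin{table}[ht]
\centering\small
\caption{Routes to strong consistency}\label{tab:proofs}
\begin{tabular}{lll}
Route & Domain & Intermediate result\\ \hline
\citet{wald1949} & Fixed & A point beats a ball\\
\citet{chafai2007} & Fixed & $a^*(\theta)$ beats $\theta$ throughout a neighborhood\\
\citet{schotz2022} & Fixed & $F_n$ epi-converges to $F$\\
\citet{shapiro2009} & Random & $F_n\to F$ uniformly on a compact set\\
\citet{park2023} & Random & $F_n$ converges continuously to $F$\\
This paper & Random & A ball beats a ball
\end{tabular}
\end{table}

\subsection{Strong consistency of generalized \fre means}\label{sec:theory}

The five conditions below are those of \citet{park2023}, with the same numbering.

\begin{definition}\label{def:kuratowski}
Nonempty closed sets $B_n\subset M$ \emph{converge to $B_0$ in the sense of Kuratowski} if (i) $m_k\in B_{n_k}$, $n_1<n_2<\cdots$ and $m_k\to m$ imply $m\in B_0$, and (ii) each point of $B_0$ is the limit of a sequence $m_n\in B_n$.
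\end{definition}

\begin{condition}\label{C:kuratowski}
With probability one, $M_n\to M_0$ in the sense of Kuratowski.
\end{condition}

\begin{condition}\label{C:separable}
The space $M$ is separable and complete.
\end{condition}

\begin{condition}\label{C:HB}
Closed bounded subsets of $M$ are compact.
\end{condition}

\begin{condition}\label{C:continuous}
The function $\cost(t,\cdot)$ is continuous for every $t\in T$.
\end{condition}

The last condition concerns the local envelopes
\[
\pi_{m,r}(t)=\inf_{u\in B(m,r)}\cost(t,u),\qquad
\Pi_{m,r}(t)=\sup_{u\in B(m,r)}\cost(t,u).
\]

\begin{condition}\label{C:integrable}
For each $m\in M$, the functions $\pi_{m,r}$ and $\Pi_{m,r}$ are $P$-integrable for all sufficiently small $r>0$.
\end{condition}

\begin{theorem}[{\citealp[Theorem~1]{park2023}}]\label{thm:main}
Assume Conditions~\ref{C:kuratowski}--\ref{C:integrable}, and assume that $\hat E_n$ is almost surely eventually bounded, meaning that $\bigcup_{n\ge N}\hat E_n$ is bounded for some $N$ depending on the outcome. Then
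\begin{equation}\label{eq:BP}
\lim_{n\to\infty}\ \sup_{m\in\hat E_n}d(m,E_0)=0\quad\text{almost surely.}
\end{equation}
\end{theorem}

The complete proof is in Appendix~\ref{app:main}. Property \eqref{eq:BP} is known as Bhattacharya--Patrangenaru (BP) consistency.

The proof turns on the function $\pi_{a,r}-\Pi_{b,r}$, which is the least amount by which a point near $a$ can cost more than a point near $b$. If $F(a)>F(b)$, Conditions~\ref{C:continuous} and~\ref{C:integrable} give it a positive mean for small $r$. Condition~\ref{C:kuratowski} supplies a feasible point near $b$, and that point eventually drives $\hat E_n$ away from $a$. Separability lets us discard all non-optimal points at once. Condition~\ref{C:HB} and boundedness enter only at the end, to produce a limit point.

\begin{remark}
If $M_0\subset M_n$, then $b$ itself is feasible and $\Pi_{b,r}$ can be replaced by $\cost(\cdot,b)$. The proof is then Wald's. Thus the upper envelope is the only price paid for the random domain.
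\end{remark}

\subsection{Dependent data and discontinuous costs}\label{sec:extension}

The proof uses independence only through the scalar strong law, and it examines the cost only near non-random points of $M_0$. Conditions~\ref{C:continuous} and~\ref{C:integrable} can therefore be weakened, in a way that is familiar for fixed domains \citep[Section~5.2]{vaart1998}.

\begin{condition}\label{C:weak}
For each $m\in M_0$, the functions $\pi_{m,r}$ and $\Pi_{m,r}$ are $P$-integrable for all sufficiently small $r>0$, and $\cost(t,\cdot)$ is continuous at $m$ for $P$-almost every $t$. The null set may depend on $m$.
\end{condition}

\begin{theorem}\label{thm:ergodic}
Let $X_1,X_2,\ldots$ be stationary and ergodic with marginal distribution $P$, let $M$ be separable, and assume Conditions~\ref{C:kuratowski} and~\ref{C:weak}. Then, almost surely,
\begin{equation}\label{eq:Z}
\bigcap_{N\ge1}\overline{\bigcup_{n\ge N}\hat E_n}\subset E_0 .
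\end{equation}
If in addition, almost surely, $\bigcup_{n\ge N}\hat E_n$ has compact closure for some $N$, then \eqref{eq:BP} holds.
\end{theorem}

See Appendix~\ref{app:extension} for the proof. Property \eqref{eq:Z} is Ziezold consistency. An extension to ergodic data was anticipated by \citet[Remark~1]{park2023}, and Theorem~\ref{thm:ergodic} shows that it needs no further assumption. For ergodic results over fixed domains, see \citet{korf2001} and \citet{jaffe2024}.

\section{Application: modal caps on the hypersphere}\label{sec:application}

Let $T=M=\mathbb S^{p-1}$, $p\ge2$, with the geodesic distance $d$, and fix a radius $h\in(0,\pi)$. We look for a closed cap of radius $h$ that is centered in the support of $P$ and has the largest probability. A natural estimator of its center is an observation having the most observations within distance $h$. These are the population and empirical generalized \fre means for
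\[
\cost(t,m)=\mathbf 1\{d(t,m)>h\},\qquad M_0=\operatorname{supp}P,\qquad
M_n=\{X_1,\ldots,X_n\},\qquad \epsilon_n=0.
\]
This cost violates Condition~\ref{C:continuous}, but Theorem~\ref{thm:ergodic} applies; the details are in Appendix~\ref{app:application}.

\begin{theorem}\label{thm:cap}
In this setting, let the data be stationary and ergodic, and suppose that $P\{t:d(t,m)=h\}=0$ for each $m\in M_0$, as is the case when $P$ has a density. Then \eqref{eq:BP} holds.
\end{theorem}

\appendix

\section{Technical details}

\subsection{Conventions and standard facts}

As in \citet{park2023}, a statement holds almost surely if it holds on a set containing an event of probability one. No measurability of $M_n$ or $\hat E_n$ is used. Measurability of the envelopes is part of their assumed integrability. Under Conditions~\ref{C:separable} and~\ref{C:continuous} it is also automatic, since the infimum and supremum can be taken over a countable dense subset of the ball.

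Apart from the monotone convergence theorem, we use two textbook facts. The first is the strong law: if $g$ is $P$-integrable, then $n^{-1}\sum_{i=1}^n g(X_i)\to E\{g(X)\}$ almost surely. It is due to Kolmogorov for independent data and to Birkhoff for stationary ergodic data \citep[Chapters~2 and~6]{durrett2019}. The second is Lindel\"of's property: in a separable metric space, every family of open sets has a countable subfamily with the same union.

\subsection{Technical details for Section~\ref{sec:theory}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a\in M_0\setminus E_0$ and choose $b\in M_0$ with $F(b)<F(a)$. The function $g_r=\pi_{a,r}-\Pi_{b,r}$ is integrable for small $r$ by Condition~\ref{C:integrable}, and increases to $\cost(\cdot,a)-\cost(\cdot,b)$ as $r\downarrow0$ by Condition~\ref{C:continuous}. By monotone convergence, we can fix $r>0$ such that $g_r$ is integrable and $E\{g_r(X)\}>0$. Put $U_a=B(a,r)$. If $u\in\hat E_n\cap U_a$ and $v\in M_n\cap B(b,r)$, then the definitions of $g_r$ and of $\hat E_n$ give
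\begin{equation}\label{eq:key}
\frac1n\sum_{i=1}^n g_r(X_i)\ \le\ F_n(u)-F_n(v)\ \le\ \epsilon_n .
\end{equation}
Almost surely, the left side tends to $E\{g_r(X)\}>0$, the right side tends to $0$, and such a $v$ exists for all large $n$ by Condition~\ref{C:kuratowski}. Hence, almost surely,
\begin{equation}\label{eq:miss}
\hat E_n\cap U_a=\emptyset\quad\text{for all large }n.
\end{equation}

The balls $U_a$ are non-random and cover $M_0\setminus E_0$. By separability, countably many of them do. With probability one, \eqref{eq:miss} holds for each of these, $M_n\to M_0$, and $\hat E_n$ is eventually bounded. Fix such an outcome, and suppose that the convergence in \eqref{eq:BP} fails. Then there are $\eta>0$, $n_1<n_2<\cdots$ and $u_k\in\hat E_{n_k}$ with $d(u_k,E_0)\ge\eta$. By Condition~\ref{C:HB}, we may assume that $u_k$ converges to a point $u$. Then $u\notin E_0$, while $u\in M_0$ by Condition~\ref{C:kuratowski}. So $u$ lies in one of the countably many open balls. That ball contains $u_k$ for all large $k$, which contradicts \eqref{eq:miss}.
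\end{proof}

\subsection{Technical details for Section~\ref{sec:extension}}\label{app:extension}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Take $a$, $b$ and $g_r$ as above. Since $a,b\in M_0$, Condition~\ref{C:weak} shows that $g_r$ is integrable for small $r$ and increases to $\cost(\cdot,a)-\cost(\cdot,b)$ almost everywhere. This suffices for monotone convergence. Applying Birkhoff's theorem to the left side of \eqref{eq:key}, we obtain \eqref{eq:miss}.

Choose a countable subcover as before, and fix an outcome at which $M_n\to M_0$ and \eqref{eq:miss} holds for all its members. A point $u$ in the left side of \eqref{eq:Z} is the limit of some $u_k\in\hat E_{n_k}$ with $n_1<n_2<\cdots$. It therefore lies in $M_0$ and in no ball of the subcover, so $u\in E_0$. This proves \eqref{eq:Z}. Under the additional assumption, a sequence $u_k\in\hat E_{n_k}$ with $d(u_k,E_0)\ge\eta>0$ would have a limit point outside $E_0$, contrary to \eqref{eq:Z}. This proves \eqref{eq:BP}.
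\end{proof}

\subsection{Technical details for Section~\ref{sec:application}}\label{app:application}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Since $M$ is compact, only Conditions~\ref{C:kuratowski} and~\ref{C:weak} need checking. Let $m\in M_0$. The function $\cost(t,\cdot)$ is constant near $m$ unless $d(t,m)=h$, which has probability zero. For $0<r<\min(h,\pi-h)$, the triangle inequality and a displacement of $m$ along a great circle through $t$ give
\[
\pi_{m,r}(t)=\mathbf 1\{d(t,m)\ge h+r\},\qquad
\Pi_{m,r}(t)=\mathbf 1\{d(t,m)>h-r\}.
\]
These are bounded Borel functions, so Condition~\ref{C:weak} holds.

Almost surely, every $X_i$ lies in the closed set $M_0$, which gives part (i) of Definition~\ref{def:kuratowski}. Fix a countable base of $M$. Each member that meets $M_0$ has positive probability, so by Birkhoff's theorem, almost surely, each of them contains an observation. As $M_n$ increases with $n$, it follows that $d(m,M_n)\to0$ for every $m\in M_0$. This is part (ii).
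\end{proof}

\section{Comparison with previous proofs}\label{app:comparison}

\subsection{The continuous convergence proof of Park and Jung}

The proof in \citet{park2023} has five steps.
\begin{enumerate}
\item The strong law is applied to both envelopes, for centers in a countable dense set and rational radii.
\item An arbitrary point is enclosed in a nested, shrinking sequence of these balls.
\item Limits are taken separately for the two envelopes, giving continuous convergence of $F_n$.
\item The bound $\limsup_n\inf_{M_n}F_n\le\inf_{M_0}F$ is derived and used to obtain \eqref{eq:Z}.
\item Compactness turns \eqref{eq:Z} into \eqref{eq:BP}.
\end{enumerate}
We keep their envelopes and their last step. Steps 1--4 are replaced by inequality \eqref{eq:key} and a countable subcover. The saving comes from choosing the balls before looking at the data, with centers at the two points being compared. Conditions~\ref{C:continuous} and~\ref{C:integrable} then apply directly. In particular, there is no analogue of Step~2, which requires care because Condition~\ref{C:integrable} gives no explicit lower bound on the admissible radii at points of the dense set.

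\subsection{The proof through a uniform law of large numbers}

Theorem~\ref{thm:main} can also be assembled from classical results. One builds an integrable envelope on each compact ball and invokes a uniform strong law in the style of \citet{jennrich1969}, together with the continuity of $F$. One then applies a stability argument for minimizers over converging sets, as in \citet[Section~5.1]{shapiro2009}.

This is brief only when the uniform law is quoted. The usual proof of that law already consists of local envelopes, a passage to the limit under the expectation, the scalar strong law and a covering argument. These are the same ingredients that prove \eqref{eq:miss} for a countable cover. The uniform route uses them to approximate $F$ from both sides, everywhere on a compact set and to every accuracy, and must still compare minimizers with feasible competitors afterwards. Our proof makes that comparison first. It then needs only the sign of one expectation for each discarded ball, and has no approximation stage.

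\end{document}
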